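\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\chiDP}{\chi_{\mathrm{DP}}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{The Correspondence Version of Hadwiger's Conjecture Holds
Asymptotically for Graphs without Large Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Graphs with no $K_t$ minor are now known to be $O(t)$-colorable and
$O(t)$-list-colorable. It is open whether their correspondence chromatic
number is also $O(t)$; the theorem of Kostochka and Thomason gives
$O(t\sqrt{\log t})$. We answer this question for graphs without large cliques,
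with the optimal constant. More precisely, a graph with no $K_t$ minor and
clique number $\omega$ has correspondence chromatic number at most
\[ t+O\left(\frac{t\,\omega\log\log t}{\sqrt{\log t}}\right). \]
This is $(1+o(1))t$ when $\omega=o(\sqrt{\log t}/\log\log t)$, while even
bipartite graphs with no $K_t$ minor can need lists of size $t-1$. We obtain
the same conclusion when every neighborhood has fractional chromatic number
$\exp(o(\sqrt{\log t}))$. The question remains open for graphs of
unrestricted clique number.
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges. A \emph{minor} of a
graph $G$ is any graph that arises from a subgraph of $G$ through edge
contractions. Hadwiger~\cite{Had43} conjectured in 1943 that $t-1$ colors
suffice for every graph which does not have the complete graph $K_t$ as a
minor.

The benchmark for this problem comes from counting edges. A graph is
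\emph{$d$-degenerate} if its vertices can be ordered so that each has at most
$d$ earlier neighbors; such a graph can be colored greedily with $d+1$ colors.

\begin{thm}[Kostochka~\cite{Kos84}, Thomason~\cite{Tho84}]\label{t:KT}
Graphs with no $K_t$ minor are $O(t\sqrt{\log t})$-degenerate.
\end{thm}

Theorem~\ref{t:KT} is tight, so any better coloring bound has to go beyond the
greedy algorithm. Norin, Postle and Song~\cite{NPS23} were the first to
improve the order of magnitude. Their work was followed by bounds of the form
$t(\log\log t)^{O(1)}$ due to Postle~\cite{Pos20} and to Delcourt and
Postle~\cite{DP25}. The order of magnitude was determined in 2026. Hadwiger's
conjecture itself was disproved by OpenAI~\cite{OAIcounter}, but Norin and
Steiner~\cite{NS26} showed that $O(t)$ colors suffice, and
OpenAI~\cite{OAIlist} proved a linear bound for list coloring.

\subsection{Correspondence Hadwiger's}

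Correspondence coloring, also called DP-coloring, was introduced by
Dvo\v{r}\'ak and Postle~\cite{DvP18}. A \emph{cover} of a graph $G$ is a pair
$(L,H)$ as follows. The \emph{lists} $L(v)$, for $v\in V(G)$, are pairwise
disjoint sets whose elements are called \emph{colors}. The graph $H$ has the
colors as its vertices, and its edge set is a union of matchings, one between
$L(u)$ and $L(v)$ for each $uv\in E(G)$. An \emph{$(L,H)$-coloring} is a
choice of one color from each list such that no two chosen colors are adjacent
in $H$. The \emph{correspondence chromatic number} $\chiDP(G)$ is the least
$k$ such that every cover with lists of size $k$ has such a coloring. It is at
least the list chromatic number $\chi_{\mathrm{list}}(G)$.

Greedy coloring works in every cover, so Theorem~\ref{t:KT} gives
$\chiDP(G)=O(t\sqrt{\log t})$ for graphs with no $K_t$ minor. The following
question was recently highlighted by Chen, Liu and Yan~\cite{CLY26}, who
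answered it for dense random graphs.

\begin{question}\label{q:main}
Does every graph with no $K_t$ minor have correspondence chromatic number
$O(t)$?
\end{question}

The arguments for ordinary and list coloring give a whole independent set the
same color, or reserve disjoint palettes for different subgraphs. Neither
operation is available in a general cover. Indeed, every graph of average
degree $d$, bipartite or not, has correspondence chromatic number
$\Omega(d/\log d)$~\cite{Ber16}.

\subsection{Graphs without Large Cliques}

Before the linear bound was known in general, Delcourt and Postle proved it
for ordinary coloring of graphs with small clique number $\omega(G)$.

\begin{thm}[\cite{DP25}]\label{t:DP}
Graphs $G$ with no $K_t$ minor and
$\omega(G)\le \sqrt{\log t}/(\log\log t)^2$ are $O(t)$-colorable.
\end{thm}

Our main result extends Theorem~\ref{t:DP} to correspondence coloring and
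lowers the constant to $1+o(1)$.

\begin{thm}\label{t:clique}
There is a constant $C$ such that, for every $t\ge 16$, every graph $G$ with
no $K_t$ minor satisfies
\[ \chiDP(G)\le t+C\,t\cdot\frac{\omega(G)\log\log t}{\sqrt{\log t}}. \]
\end{thm}

Much larger cliques can be allowed if we instead bound the fractional
chromatic number $\chi_f$ of each neighborhood.

\begin{thm}\label{t:local}
There is a constant $C$ such that the following holds for all $t\ge 16$ and
$\rho\ge 1$. If $G$ has no $K_t$ minor and $\chi_f(G[N(v)])\le\rho$ for every
$v\in V(G)$, then
\[ \chiDP(G)\le t+C\,t\cdot\frac{\log(2\rho)}{\sqrt{\log t}}. \]
\end{thm}

Thus Question~\ref{q:main} has a positive answer when
$\omega(G)=O(\sqrt{\log t}/\log\log t)$, and also when
$\chi(G)=\exp(O(\sqrt{\log t}))$. For triangle-free graphs the bound is
$t+O(t/\sqrt{\log t})$. We do not answer Question~\ref{q:main} for all graphs.

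The leading term is best possible. For $n\ge (t-2)^{t-2}$, the bipartite graph
$K_{t-2,n}$ has no $K_t$ minor and has list chromatic number $t-1$. This gives
the following, which to our knowledge is new for list coloring as well.

\begin{cor}\label{c:main}
Let $2\le r=o(\sqrt{\log t}/\log\log t)$. Among graphs with no $K_t$ minor and
clique number at most $r$, the maximum of $\chiDP$ and the maximum of
$\chi_{\mathrm{list}}$ are both $(1+o(1))t$.
\end{cor}

Some restriction on cliques is needed in Corollary~\ref{c:main}, since
Steiner~\cite{Ste22} found graphs with no $K_t$ minor and list chromatic
number $(2-o(1))t$. Moreover, Hadwiger's exact value $t-1$ fails for every
$t\ge5$ already at clique number four. To see this, take an independent set
$A$ of $t-5$ vertices with disjoint lists of size $t-1$. For each coloring of
$A$, join $A$ completely to a new copy of Mirzakhani's $3$-colorable planar
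graph that is not $4$-list-colorable~\cite{Mir96}. Give this copy its
uncolorable lists, on new colors, enlarged by the $t-5$ colors used on $A$.

\subsubsection*{Notation}

We write $e(G)$ for the number of edges of $G$, $N(v)$ for the neighborhood of
a vertex $v$, and $G[X]$ for the subgraph induced by $X$. If $w$ is a real
function and $X$ is a subset of its domain, then $w(X)=\sum_{x\in X}w(x)$.
Logarithms have base $e$ unless a base is shown, and $0\log 0=0$. All random
variables, apart from an auxiliary point on a circle, take finitely many
values.

\section{Outline of Proof}\label{s:outline}

\subsection{Main Technical Theorem}

The hypotheses of Theorems~\ref{t:clique} and~\ref{t:local} are used only
through the following property.

\begin{definition}
Let $R,\Lambda\ge1$. A graph $F$ is \emph{$(R,\Lambda)$-thinnable} if for every
$w:V(F)\to[0,\infty)$ with $w(V(F))\le R$ there is a random function
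$M:V(F)\to[0,\Lambda]$ such that, for every $x\in V(F)$,
\begin{enumerate}
\item[(i)] $\E[M(x)]=1$, and
\item[(ii)] $\sum_{y\in N(x)}w(y)M(y)\le 1/64$ whenever $M(x)>0$.
\end{enumerate}
A graph $G$ is \emph{locally $(R,\Lambda)$-thinnable} if $G[N(v)]$ is
$(R,\Lambda)$-thinnable for every $v\in V(G)$.
\end{definition}

\begin{lem}\label{l:thin}
Let $R,\rho\ge1$, let $r$ be a positive integer, and let $F$ be a graph.
\begin{enumerate}
\item[(a)] If $\omega(F)\le r$, then $F$ is $(R,2(128R)^r)$-thinnable.
\item[(b)] If $\chi_f(F)\le\rho$, then $F$ is $(R,\rho)$-thinnable.
\end{enumerate}
\end{lem}

\begin{thm}\label{t:tech}
There is a constant $C$ such that the following holds for all $t\ge16$ and
$\Lambda\ge1$. If $G$ has no $K_t$ minor and is locally
$((\log t)^4,\Lambda)$-thinnable, then
\[ \chiDP(G)\le t+C\,t\cdot\frac{\log(2\Lambda)}{\sqrt{\log t}}. \]
\end{thm}

Theorem~\ref{t:clique} follows from Theorem~\ref{t:tech} and
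Lemma~\ref{l:thin}(a), which gives $\log(2\Lambda)=O(\omega(G)\log\log t)$.
Theorem~\ref{t:local} follows from Theorem~\ref{t:tech} and
Lemma~\ref{l:thin}(b).

\subsection{Outline of Proof of the Main Technical Theorem}

Johansson~\cite{Joh96a,Joh96b} showed that excluding a clique saves nearly a
logarithmic factor over the greedy bound in terms of \emph{maximum} degree.
Correspondence versions are due to Bernshteyn~\cite{Ber16,Ber19} and, with the
full logarithmic saving for every fixed clique, to OpenAI~\cite{OAIclique}.
Such a saving over Theorem~\ref{t:KT} would be more than enough for us.
However, graphs with no $K_t$ minor have unbounded maximum degree, and
$K_{t-2,n}$ shows that the saving cannot apply to all of their edges. We
separate the two kinds of edges by means of the following definition.

\begin{definition}
Let $a$ and $J$ be nonnegative integers and let $D,\Delta>0$. An
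\emph{$(a,D,\Delta,J)$-layering} of a graph $G$ is a function
$f:V(G)\to\mathbb Z$ such that every vertex $v$ has
\begin{enumerate}
\item[(L1)] at most $a$ neighbors $u$ with $f(u)>f(v)+J$,
\item[(L2)] at most $D$ neighbors $u$ with $f(u)\ge f(v)$, and
\item[(L3)] at most $\Delta$ neighbors $u$ with $f(u)\ge f(v)-J$.
\end{enumerate}
\end{definition}

We color in decreasing order of $f$. The neighbors counted in (L1) are colored
long before $v$, and we let them remove $a$ arbitrary colors from its list.
Only after that does $v$ enter a Johansson-type random procedure. This
procedure runs in a moving window of $J+1$ layers, inside which the degrees
are bounded by (L3). The number of further colors it needs is governed by $D$.
The order of events matters: the procedure leaves $v$ with far fewer than $a$
colors, so the arbitrary losses have to come first.

Our two main lemmas make this precise.

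\begin{lem}\label{l:layering}
There is a constant $C_0\ge1$ such that the following holds for all
sufficiently large $t$. Every graph with no $K_t$ minor has an
$(a,D,\Delta,J)$-layering with
\[ a=t+\left\lfloor \frac{t}{\sqrt{\log t}}\right\rfloor,\qquad
D=C_0\,t\sqrt{\log t},\qquad \Delta=t(\log t)^3,\qquad J\le\log t. \]
\end{lem}

\begin{lem}\label{l:coloring}
The following holds for every sufficiently large integer $\ell$. Suppose that
\begin{equation}\label{e:hyp}
\ell\le D\le\Delta\le\ell^{1.01},\qquad J+1\le\ell^{0.01},\qquad
\Lambda\ge1,\qquad \ell\ge 2^{17}\,\frac{D\log(2\Lambda)}{\log\ell}.
\end{equation}
If $G$ has an $(a,D,\Delta,J)$-layering and is locally
$(512\Delta/\ell,\Lambda)$-thinnable, then $\chiDP(G)\le a+\ell$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:tech}, assuming Lemmas~\ref{l:layering}
and~\ref{l:coloring}]
By Theorem~\ref{t:KT} and the freedom to enlarge $C$, we may assume that $t$
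is large. Take the layering given by Lemma~\ref{l:layering} and put
\[ \ell=\left\lceil 2^{18}\,\frac{D\log(2\Lambda)}{\log t}\right\rceil. \]
It is enough to prove $\chiDP(G)\le a+\ell$. By (L2), $G$ is
$\lfloor D\rfloor$-degenerate, so we are done if $\ell>D$.

Suppose then that $\ell\le D$. Since $\ell\ge t/\sqrt{\log t}$ and $t$ is
large, we have $\log\ell\ge\frac12\log t$, and all of~\eqref{e:hyp} holds.
Also
\[ 512\Delta/\ell\le512(\log t)^{7/2}\le(\log t)^4. \]
Hence Lemma~\ref{l:coloring} applies and gives the required bound.
\end{proof}

\subsection{Outline of Paper}

Section~\ref{s:previous} lists the known results that we use.
Lemma~\ref{l:thin} is proved in Section~\ref{s:prelim},
Lemma~\ref{l:layering} in Section~\ref{s:layering}, and
Lemma~\ref{l:coloring} in Section~\ref{s:coloring}.

Several ingredients of the coloring procedure are borrowed. Controlling
weights on colors by an entropy and an energy, and using random multipliers to
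sparsify neighborhoods, are ideas of Johansson~\cite{Joh96a,Joh96b}; see the
account of Bansal, Gupta and Guruganesh~\cite{BGG18}. We combine entropy and
energy into one score in the form used by Chen, Liu and Yan~\cite{CLY26}, who
build on~\cite{OAIclique}. Running a weighted procedure along a degeneracy
ordering appears in the work of Martinsson~\cite{Mar25} on fractional
coloring. Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ26} studied
ordinary coloring of small locally sparse degenerate graphs, with applications
to minors. What we add is the layering, together with a version of the
procedure that can follow it through a graph of any order and maximum degree.

\section{Previous Results}\label{s:previous}

\subsection{Density Results}

We use Theorem~\ref{t:KT} in the following form.

\begin{thm}[\cite{Kos84,Tho84}]\label{t:density}
There is a constant $C_1\ge1$ such that, for $t\ge3$, every graph $G$ with no
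$K_t$ minor satisfies $e(G)\le C_1t\sqrt{\log t}\,|V(G)|$.
\end{thm}

Norin and Postle proved that unbalanced bipartite graphs are much sparser.

\begin{thm}[\cite{NP23}]\label{t:bip}
There is a constant $C_2>0$ such that, for $t\ge3$, every bipartite graph $G$
with parts $A,B$ and no $K_t$ minor satisfies
\[ e(G)\le C_2\,t\sqrt{\log t}\,\sqrt{|A||B|}+(t-2)(|A|+|B|). \]
\end{thm}

\subsection{Probabilistic Tools}

\begin{thm}[Local Lemma; see~\cite{AS16}]\label{t:LLL}
Consider finitely many events, each of probability at most $p$ and each
mutually independent of all but at most $N$ of the others. If $ep(N+1)\le1$,
then with positive probability none of them occurs.
\end{thm}

\begin{thm}[McDiarmid~\cite{McD89}]\label{t:McD}
Let $Z$ be a function of finitely many independent random variables, and
suppose that changing the $i$th variable changes $Z$ by at most $c_i$. For
$s>0$, each of the events $Z\ge\E[Z]+s$ and $Z\le\E[Z]-s$ has probability at
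most $\exp(-2s^2/\sum_ic_i^2)$.
\end{thm}

We also use the standard tail bound for a binomial variable $Z$:
\begin{equation}\label{e:binomial}
\Pr(Z\ge s)\le 2^{-s}\qquad\text{whenever } s\ge 2e\,\E[Z].
\end{equation}

\section{Preliminaries}\label{s:prelim}

\subsection{Thinning}

Part (a) of Lemma~\ref{l:thin} rests on the observation of Ajtai, Erd\H{o}s,
Koml\'os and Szemer\'edi~\cite{AEKS81} that a graph without large cliques has
a large sparse subgraph.

\begin{proof}[Proof of Lemma~\ref{l:thin}]
Let $w:V(F)\to[0,\infty)$ have total weight at most $R$.

(a) Put $\theta=1/(128R)$. Call a set $X$ \emph{sparse} if
$w(N(x)\cap X)\le\theta w(X)$ for all $x\in X$. If $X$ is not sparse, we can
replace it by $N(x)\cap X$ for a suitable $x\in X$. This lowers the clique
number and keeps at least a $\theta$ fraction of the weight. Independent sets
are sparse, so every set $X$ has a sparse subset of weight at least
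$\theta^{r-1}w(X)$.

Remove such subsets from $V(F)$ for as long as the remaining weight exceeds
$\theta R$. We obtain a partition $X_0,X_1,\dots,X_s$ of $V(F)$ in which
$w(X_0)\le\theta R$, and each $X_i$ with $i\ge1$ is sparse and has
$w(X_i)\ge\theta^rR$. Put $p_0=1/2$ and $p_i=w(X_i)/(2R)$ for $i\ge1$. These
numbers have sum at most $1$, and each is at least $\theta^r/2$.

With probability $p_i$, let $M$ equal $1/p_i$ on $X_i$ and $0$ elsewhere. With
the remaining probability let $M=0$. Then $M\le2\theta^{-r}$ and (i) holds.
Whenever $M(x)>0$, the sum in (ii) is at most $2\theta R=1/64$.

(b) There is a random independent set $I$ that contains each vertex with
probability exactly $1/\rho$. Let $M$ equal $\rho$ on $I$ and $0$ elsewhere.
Then (i) holds, and the sum in (ii) is zero whenever $M(x)>0$.
\end{proof}

\subsection{Vertices with Many Neighbors in a Set}

Postle~\cite{Pos20} applied Theorem~\ref{t:bip} to bound the number of
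vertices with at least $2t$ neighbors in a given set. We need the same
argument with a threshold close to $t$.

\begin{lem}\label{l:few}
Let $t\ge3$, let $a=t+\lfloor t/\sqrt{\log t}\rfloor$, and let
$K=2(C_2+1)^2(\log t)^2$. If $G$ has no $K_t$ minor and $A\subseteq V(G)$,
then at most $K|A|$ vertices of $G$ have more than $a$ neighbors in $A$.
\end{lem}

\begin{proof}
Let $B$ be the set of such vertices outside $A$. We show that $|B|\le K|A|/2$,
which suffices as $K\ge2$. We may assume $|B|>|A|$. Each vertex of $B$ has at
least $t+t/\sqrt{\log t}$ neighbors in $A$, so Theorem~\ref{t:bip} gives
\[ \frac{t|B|}{\sqrt{\log t}}\le C_2\,t\sqrt{\log t}\,\sqrt{|A||B|}+t|A|
\le(C_2+1)\,t\sqrt{\log t}\,\sqrt{|A||B|}. \]
Hence $|B|\le(C_2+1)^2(\log t)^2|A|$.
\end{proof}

\section{Finding a Layering}\label{s:layering}

We construct the layering by raising any vertex that violates one of the three
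conditions. An exponential potential shows that this cannot go on forever.

\begin{proof}[Proof of Lemma~\ref{l:layering}]
Let $G$ have $n$ vertices and no $K_t$ minor. Put $d=C_1t\sqrt{\log t}$ and
$C_0=16C_1$, so that $D=16d$. Let $K$ be as in Lemma~\ref{l:few}, and let
$J=\lceil\log_2(4K)\rceil$. Then $2^J=O((\log t)^2)$. So for large $t$ we have
$J\le\log t$ and
\begin{equation}\label{e:quarters}
\frac{K}{2^J}\le\frac14,\qquad \frac{4d}{D}=\frac14,\qquad
\frac{2^{J+2}d}{\Delta}\le\frac14.
\end{equation}

Begin with $f=0$. While some vertex $v$ violates (L1), (L2) or (L3), increase
$f(v)$ by one. We prove that the values of $f$ stay bounded, and hence that
the process ends with the desired layering.

Consider any moment of the process, and let $V_j=\{v:f(v)\ge j\}$ for
$j\in\mathbb Z$. These sets only grow with time. Let $j\ge0$ and
$v\in V_{j+1}$. When $v$ was raised from $j$ to $j+1$, it violated one of the
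conditions. Therefore at the present moment $v$ has more than $a$ neighbors in
$V_{j+J+1}$, or more than $D$ neighbors in $V_j$, or more than $\Delta$
neighbors in $V_{j-J}$.

We count the vertices of the first kind using Lemma~\ref{l:few}. For the other
two kinds we apply Theorem~\ref{t:density} to $G[V_j]$ and $G[V_{j-J}]$, both
of which contain $V_{j+1}$. This yields
\[ |V_{j+1}|\le K|V_{j+J+1}|+\frac{2d}{D}|V_j|+\frac{2d}{\Delta}|V_{j-J}|. \]
Let $\Sigma=\sum_{j\in\mathbb Z}2^j|V_j|$. This sum is finite, and its terms
with $j\le0$ add up to $2n$. Multiply the last inequality by $2^{j+1}$ and sum
over $j\ge0$. By~\eqref{e:quarters},
\[ \Sigma-2n\le\left(\frac{K}{2^J}+\frac{4d}{D}
+\frac{2^{J+2}d}{\Delta}\right)\Sigma\le\frac34\,\Sigma. \]
So $\Sigma\le8n$, and $f(v)\le\log_2(8n)$ for every vertex $v$.
\end{proof}

\section{Coloring along a Layering}\label{s:coloring}

This section is devoted to the proof of Lemma~\ref{l:coloring}. Fix $G$, its
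layering $f$, and a cover $(L,H)$ with lists of size $a+\ell$. Throughout,
$\ell$ is larger than a suitable absolute constant. Put
\[ b=\ell^{-0.99},\qquad \lambda=\log(b\ell)=\frac{\log\ell}{100},\qquad
q=\lceil\ell^{0.2}\rceil,\qquad m=\ell^{0.82},\qquad \delta=\ell^{-0.25}, \]
\[ \beta=\frac{\ell}{32D},\qquad \gamma=\frac{\ell}{32\Delta},\qquad
R=\frac{512\Delta}{\ell}. \]
From~\eqref{e:hyp} we obtain
\begin{equation}\label{e:beta}
\gamma\le\beta\le1,\qquad \Lambda\le\ell^{0.01},\qquad
\frac{16\log(2\Lambda)}{\lambda}\le\frac\beta2.
\end{equation}

\subsection{The Schedule}

Adjacent vertices $u,v$ are \emph{near neighbors} if $|f(u)-f(v)|\le J$. Let
$G'$ be the spanning subgraph of $G$ formed by these pairs. By (L3), $G'$ has
maximum degree at most $\Delta$.

\begin{claim}\label{c:labels}
There is a labeling $g:V(G)\to\{1,\dots,q\}$ such that every vertex has at
most $m$ near neighbors with any given label.
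\end{claim}

\begin{proof}
Choose the labels independently and uniformly. Since $\Delta/q\le\ell^{0.81}$,
inequality~\eqref{e:binomial} shows that the requirement fails at a given
vertex with probability at most $q2^{-m}$. This event shares variables with at
most $\Delta^2$ of the others, so Theorem~\ref{t:LLL} applies.
\end{proof}

Each vertex is first \emph{waiting}, then \emph{active}, and finally
\emph{colored}. We go through the integers $j$ from $\max f+J$ down to
$\min f$. For each $j$ we first activate, one at a time, the vertices $v$ with
$f(v)=j-J$. We then perform $q$ \emph{rounds}. In the $i$th of them we color
the \emph{batch} $\{v:f(v)=j,\ g(v)=i\}$. The following facts are immediate.
\begin{itemize}
\item When a vertex is activated, it has at most $a$ colored neighbors, by
(L1).
\item Adjacent active vertices are near neighbors. In particular, every active
vertex has at most $m$ neighbors in the current batch.
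\item If $u$ is in the current batch and $v$ is active, then $f(u)\ge f(v)$.
\item Each vertex is active for at most $(J+1)q\le\ell^{0.22}$ rounds.
\end{itemize}

\subsection{Weights and Scores}

Each color $x$ of an active vertex carries a weight $w(x)\ge0$. Define
\[ \varphi(s)=\frac{s\log(b/s)}{\lambda}\quad(s>0),\qquad\varphi(0)=0. \]
Then $\varphi(1/\ell)=1/\ell$. Also $0\le\varphi(s)\le b$ for $s\in[0,b]$, and
$\varphi(s)<0$ for $s>b$.

Let $v$ be active and let $u$ be a near neighbor of $v$. If $u$ is active, put
\[ \kappa(v,u)=\sum_{\substack{x\in L(v),\ y\in L(u)\\ xy\in E(H)}}w(x)w(y). \]
Put $\kappa(v,u)=2/\ell$ if $u$ is waiting, and $\kappa(v,u)=0$ if $u$ is
colored. Let $\beta_{vu}=\beta$ if $f(u)\ge f(v)$, and $\beta_{vu}=\gamma$
otherwise. The \emph{weight}, \emph{entropy}, \emph{energy} and \emph{score}
of $v$ are, respectively,
\[ W(v)=w(L(v)),\qquad S(v)=\sum_{x\in L(v)}\varphi(w(x)),\qquad
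P(v)=\sum_{u}\beta_{vu}\,\kappa(v,u), \]
and $Q(v)=S(v)-P(v)$, where the last sum is over the near neighbors of $v$.

Let $s(v)$ be the number of rounds completed since $v$ was activated. We keep
the chosen colors pairwise non-adjacent in $H$, and we maintain the following
for every active vertex $v$.
\begin{enumerate}
\item[(A1)] All weights in $L(v)$ are at most $b$, and at most $\ell$ of them
are positive. No color of positive weight is adjacent to a chosen color.
\item[(A2)] $W(v)\le1+s(v)\delta$.
\item[(A3)] $Q(v)\ge\frac78-s(v)\delta$.
\end{enumerate}

\begin{claim}\label{c:bounds}
If \textup{(A1)--(A3)} hold, then every active vertex $v$ satisfies
$\frac14\le W(v)\le2$ and $P(v)\le2$.
\end{claim}

\begin{proof}
We have $s(v)\delta\le\ell^{-0.03}\le\frac14$, so $W(v)\le\frac54$ and
$S(v)\ge Q(v)\ge\frac12$. For $s>0$,
\[ \varphi(s)-s=\frac{s\log(1/(\ell s))}{\lambda}\le\frac1{\ell\lambda}. \]
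By (A1), it follows that $S(v)\le W(v)+1/\lambda\le W(v)+\frac14$. Hence
$W(v)\ge\frac14$ and $P(v)\le S(v)\le2$.
\end{proof}

\begin{claim}\label{c:activate}
A vertex can be activated so that \textup{(A1)--(A3)} continue to hold.
\end{claim}

\begin{proof}
Let $v$ be the vertex. At most $a$ colors of $L(v)$ are adjacent to chosen
colors. Give weight $1/\ell$ to exactly $\ell$ of the others, and weight $0$
to the rest of $L(v)$. Then $W(v)=S(v)=1$.

If $u$ is an active neighbor of $v$, then
$\kappa(u,v)=\kappa(v,u)\le W(u)/\ell\le2/\ell$, because the edges between the
two lists form a matching. So $Q(u)$ does not decrease. Moreover,
$\kappa(v,u)\le2/\ell$ for all near neighbors $u$ of $v$. By (L2) and (L3),
\[ P(v)\le\frac2\ell(\beta D+\gamma\Delta)=\frac18, \]
and so $Q(v)\ge\frac78$.
\end{proof}

\subsection{One Round}

Assume that (A1)--(A3) hold at the start of a round. Let $B$ be the current
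batch and let $U$ be the set of active vertices outside $B$. For a vertex set
$X$, write $L(X)$ for the union of its lists. For $z\in L(B)$, let $N_z$ be
the set of neighbors of $z$ in $H$ that lie in $L(U)$.

Call $z\in L(B)$ \emph{light} if $w(N_z)\le R$. For $u\in B$,
Claim~\ref{c:bounds} gives
\[ \sum_{z\in L(u)}w(z)\,w(N_z)\le\frac{P(u)}\gamma\le\frac{64\Delta}\ell
=\frac R8. \]
So the colors of $L(u)$ that are not light have total weight at most
$\frac18$, and the light ones have total weight at least $\frac18$. Let $p$ be
the probability distribution on $L(u)$ that is proportional to $w$ on light
colors and zero elsewhere. Then
\begin{equation}\label{e:p}
p(z)\le8w(z)\le8b\qquad\text{for all }z\in L(B).
\end{equation}

Let $z\in L(u)$ be light. Sending each color to its vertex maps $N_z$
injectively into $N(u)$, and takes edges of $H$ to edges of $G$. Since
$G[N(u)]$ is $(R,\Lambda)$-thinnable, there is a random function
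$M_z:N_z\to[0,\Lambda]$ such that every $x\in N_z$ satisfies
\begin{equation}\label{e:M}
\E[M_z(x)]=1\qquad\text{and}\qquad
\sum_{y\in N_z:\,xy\in E(H)}w(y)\,\E[M_z(x)M_z(y)]\le\frac1{64}.
\end{equation}

Independently for each $u\in B$, we perform the following \emph{trial}. Choose
two distinct colors $z_u,z'_u\in L(u)$, each with distribution $p$. To do so,
divide a circle of length one into half-open arcs of lengths $p(z)<\frac12$,
and take the arcs containing a uniformly random point and its antipode. Then,
given these two colors, sample $M_{z'_u}$ from its distribution. The color
$z_u$ is the one we intend to give to $u$. The color $z'_u$ serves only to
compensate for the weight that $z_u$ destroys. For $x\in L(U)$, put
\[ Y_u(x)=\begin{cases}
0&\text{if }x\in N_{z_u},\\
2M_{z'_u}(x)&\text{if }x\in N_{z'_u},\\
1&\text{otherwise,}
\end{cases}
\qquad\qquad Y(x)=\prod_{u\in B}Y_u(x). \]
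The first two cases are exclusive, as $x$ has at most one neighbor in $L(u)$.
Finally, let $w'(x)=w(x)Y(x)$ if this number is at most $b$, and let $w'(x)=0$
otherwise.

For $v\in U$, define $W'(v)$, $S'(v)$, $P'(v)$ and $Q'(v)$ using the weights
$w'$, with the vertices of $B$ regarded as colored.

\begin{claim}\label{c:expect}
Every $v\in U$ satisfies $\E[W'(v)]\le W(v)$ and
$\E[Q'(v)]\ge Q(v)-\delta/3$.
\end{claim}

\begin{proof}
If $x$ has a neighbor $z\in L(u)$, then $\E[Y_u(x)]=(1-2p(z))+2p(z)=1$.
Otherwise $Y_u(x)=1$. So $\E[Y(x)]=1$ by independence, which gives the first
assertion.

Let $T=\sum_{u\in B\cap N(v)}\kappa(v,u)$. The vertices of $B$ contribute
exactly $\beta T$ to $P(v)$, and nothing to $P'(v)$. We show that this gain
pays for the other changes. For $x\in L(v)$, let $p_x$ be the sum of $p(z)$
over the neighbors $z$ of $x$ in $L(B)$. By~\eqref{e:p},
\begin{equation}\label{e:T}
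\sum_{x\in L(v)}w(x)\,p_x\le8T.
\end{equation}

We first treat the entropy. If $x$ has a neighbor $z\in L(u)$, then
$\E[Y_u(x)\log Y_u(x)]\le2p(z)\log(2\Lambda)$. The factors $Y_u(x)$ are
independent with mean one, so
\[ \E[Y(x)\log Y(x)]=\sum_{u\in B}\E[Y_u(x)\log Y_u(x)]
\le2p_x\log(2\Lambda). \]
Since $\varphi$ is negative above $b$,
\[ \varphi(w'(x))\ge\varphi(w(x)Y(x))
=Y(x)\,\varphi(w(x))-\frac{w(x)\,Y(x)\log Y(x)}\lambda. \]
Taking expectations and using~\eqref{e:T} and~\eqref{e:beta}, we get
\begin{equation}\label{e:S}
\E[S'(v)]\ge S(v)-\frac{16\log(2\Lambda)}\lambda\,T\ge S(v)-\frac{\beta T}2.
\end{equation}

We now treat the energy. Let $xy\in E(H)$ with $x\in L(v)$ and $y\in L(U)$,
and let $u\in B$. If $x$ and $y$ have a common light neighbor $z\in L(u)$, put
$\alpha_u(x,y)=4p(z)\E[M_z(x)M_z(y)]$. Otherwise put $\alpha_u(x,y)=0$. We
claim that
\begin{equation}\label{e:pair}
\E[Y_u(x)Y_u(y)]\le1+\alpha_u(x,y).
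\end{equation}
If there is a common light neighbor $z$, the left side equals
$1-2p(z)+\alpha_u(x,y)$. If $x$ or $y$ has no light neighbor in $L(u)$, it
equals $1$. In the remaining case, $x$ and $y$ have distinct light neighbors
in $L(u)$. Then $(Y_u(x)-1)(Y_u(y)-1)$ vanishes unless these neighbors are
$z_u$ and $z'_u$ in some order. Given either order, one factor is $-1$ and the
other has mean $1$. So the covariance of $Y_u(x)$ and $Y_u(y)$ is at most
zero. This proves~\eqref{e:pair}.

Let $\alpha(x,y)=\sum_{u\in B}\alpha_u(x,y)$. At most $m$ terms are nonzero,
and each is at most $32b\Lambda$. Hence
$\alpha(x,y)\le\varepsilon:=32\ell^{-0.16}\le1$. By independence,
\[ \E[Y(x)Y(y)]\le e^{\alpha(x,y)}\le1+\alpha(x,y)+\varepsilon^2. \]
For fixed $x$, inequality~\eqref{e:M} gives
$\sum_yw(y)\alpha(x,y)\le p_x/16$, where $y$ ranges over the neighbors of $x$
in $L(U)$. Now $w'\le wY$, all coefficients $\beta_{vu}$ are at most $\beta$,
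and the terms of $P(v)$ from waiting vertices do not change.
So~\eqref{e:T} and Claim~\ref{c:bounds} give
\[ \E[P'(v)]\le P(v)-\beta T+\frac\beta{16}\sum_{x\in L(v)}w(x)\,p_x
+\varepsilon^2P(v)\le P(v)-\frac{\beta T}2+2\varepsilon^2. \]
Subtracting this from~\eqref{e:S} yields
$\E[Q'(v)]\ge Q(v)-2\varepsilon^2\ge Q(v)-\delta/3$.
\end{proof}

The intended colors may conflict with each other. Fix a linear order on $B$,
and call $u\in B$ \emph{spoiled} if $z_u$ is adjacent to $z_{u'}$ for some
earlier $u'\in B$.

\begin{claim}\label{c:outcome}
The trials have an outcome in which every $v\in U$ satisfies
\[ W'(v)\le W(v)+\frac\delta3,\qquad Q'(v)\ge Q(v)-\frac{2\delta}3, \]
and has at most $\ell^{0.66}$ spoiled neighbors.
\end{claim}

\begin{proof}
Fix $v\in U$. For $u\in B$, let $n_u$ be the number of common neighbors of $u$
and $v$ in $U$. Then $n_u\le\Delta$ and $\sum_{u\in B}n_u\le\Delta m$.

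Changing the trial at $u$ affects $w'$ only at neighbors of the old and new
values of $z_u$ and $z'_u$. These comprise at most four colors in the list of
each neighbor of $u$. Both $w'$ and $\varphi(w')$ take values in $[0,b]$.
Hence each of $W'(v)$ and $Q'(v)$ changes by at most
\[ c_u=\begin{cases}
4n_ub^2+4b+4\Delta b^2&\text{if }u\in N(v),\\
4n_ub^2&\text{otherwise.}
\end{cases} \]
Both $b$ and $\Delta b^2$ are at most $\ell^{-0.97}$. So
$c_u\le12\ell^{-0.97}$ and $\sum_uc_u\le12m\ell^{-0.97}$, whence
$\sum_uc_u^2\le144\ell^{-1.12}$. By Claim~\ref{c:expect} and
Theorem~\ref{t:McD} with $s=\delta/3$, each of the two inequalities in the
claim fails with probability at most $\exp(-\ell^{0.62}/648)$.

Next, reveal the trials in the order fixed on $B$. Whatever the earlier
outcomes are, at most $m$ values of $z_u$ make $u$ spoiled. So $u$ is spoiled
with conditional probability at most $8mb$. The number of spoiled neighbors of
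$v$ is therefore stochastically dominated by a binomial variable of mean at
most $8m^2b=8\ell^{0.65}$. By~\eqref{e:binomial}, it exceeds $\ell^{0.66}$
with probability at most $2^{-\ell^{0.66}}$.

Altogether, the requirements fail at $v$ with probability at most
$\exp(-\sqrt\ell)$. This event is determined by the trials at vertices within
distance two of $v$ in $G'$. It is thus mutually independent of the
corresponding events for all but at most $2\Delta^4$ other vertices, and
Theorem~\ref{t:LLL} applies.
\end{proof}

\begin{claim}\label{c:round}
The batch $B$ can be colored so that \textup{(A1)--(A3)} hold at the end of
the round.
\end{claim}

\begin{proof}
Fix an outcome as in Claim~\ref{c:outcome}. Give each unspoiled $u\in B$ the
color $z_u$. These colors are pairwise non-adjacent. They have positive weight
under $w$, so by (A1) they are not adjacent to colors chosen in earlier
rounds.

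Now color the spoiled vertices one at a time. By Claim~\ref{c:bounds}, each of
them has at least $1/(4b)>m$ colors of positive weight under $w$. It has at
most $m$ neighbors in $B$, so one of these colors can be chosen.

The new weights on $L(U)$ are obtained from $w'$ by setting to zero the weight
of every color adjacent to the color of a spoiled vertex. Since $w'$ already
vanishes on each $N_{z_u}$, and wherever $w$ vanishes, (A1) holds. For
$v\in U$, this last step changes at most $\ell^{0.66}$ weights in $L(v)$. It
thus lowers the entropy of $v$ by at most $\ell^{0.66}b\le\delta/3$, and it
increases neither the weight nor the energy of $v$. Over the whole round,
$W(v)$ has risen by at most $\delta$ and $Q(v)$ has fallen by at most
$\delta$. So (A2) and (A3) hold.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:coloring}]
At the start no vertex is active, so (A1)--(A3) hold. By
Claims~\ref{c:activate} and~\ref{c:round}, every activation and every round of
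the schedule can be carried out while preserving them. At the end all vertices
are colored, and the chosen colors are pairwise non-adjacent in $H$. The cover
was arbitrary, so $\chiDP(G)\le a+\ell$.
\end{proof}

\end{document}
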